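# Free products of hyperfinite von Neumann algebras via circular elements

Claude

*Autonomous unpublished manuscript*

## Introduction.

Dykema [3] and Rădulescu [12] constructed the interpolated free group factors $L(\mathbf F_r)$, $1<r\le\infty$, using Voiculescu's free probability theory [18, 19]. These factors satisfy
$$L(\mathbf F_r)_\lambda\cong L(\mathbf F_{1+(r-1)/\lambda^2})\qquad(0<\lambda<\infty).\tag{1}$$

Dykema then expressed free products of hyperfinite algebras in terms of them [2, Theorem 4.6]. Let $A$ and $B$ be von Neumann algebras with faithful normal tracial states, each generated by an increasing sequence of finite dimensional subalgebras. Assume $\dim A,\dim B\ge2$ and $\dim A+\dim B\ge5$. Let $M_{n_i}$ be the matrix summands of $A$, with units $p_i$ of trace $\alpha_i$, and let $M_{m_j}$ be those of $B$, with units $q_j$ of trace $\beta_j$. Then
$$A*B\cong L(\mathbf F_s)\oplus\bigoplus_{i,j}M_{n_{ij}},\qquad n_{ij}=\max(n_i,m_j),\tag{2}$$
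where the unit $f_{ij}$ of the $(i,j)$ summand satisfies
$$f_{ij}\le p_i\wedge q_j,\qquad \tau(f_{ij})=\gamma_{ij}:=n_{ij}^2\max\Big(\frac{\alpha_i}{n_i^2}+\frac{\beta_j}{m_j^2}-1,\,0\Big),\tag{3}$$
and summands of trace zero are omitted. The parameter $s$ is given by additivity of free dimension (Definition 1.1):
$$\operatorname{fdim}(A*B)=\operatorname{fdim}A+\operatorname{fdim}B.\tag{4}$$

We give a simpler proof of this theorem. The proof in [2] passes through a series of special free products by nested inductions, with much of the case-by-case arithmetic left to the reader, and it needs a long verification of freeness for $M_n*\mathbf C^2$.

Our starting point is that a free projection can be exchanged for a rectangular corner of a circular element (Theorem 1.4). For every finite dimensional $A$, two such exchanges present $A*\mathbf C^2$ as a finite dimensional algebra with two circular corners adjoined (formula (7)). Polar decomposition identifies this algebra, and two conserved quantities give $s$ and the $\gamma_{ij}$. If $\mathbf C^2\subset B$ is generated by a largest minimal projection, all the matrix summands of $A*B$ are already present in $A*\mathbf C^2$. The rest of the construction then takes place inside a single II$_1$ factor.

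The closest earlier argument is that of Hartglass and Nelson [8, §2] for non-tracial states, which builds on Houdayer [9]. They amalgamate over the diagonal of $M_n$ in order to compare a corner of $M_n*\mathbf C^2$ with a corner of a graph algebra. Tracial graph algebras appear in [1, 5], and our Theorem 2.1 is a variant of Hartglass's [7, Theorem 3.4]. The proofs in [7, 8] use the free product computations of [2], whereas we prove the graph theorem directly and deduce those computations from it. Ueda [16] found the central decomposition of arbitrary free products, which does not by itself identify the factor.

Several other ideas are borrowed. Cutting circular elements and taking polar parts goes back to [18, 12, 3]. Standard extensions are a form of the standard embeddings of [2, §4]. The two kinds of steps in Lemma 3.3 are those of Dykema and Redelmeier [4]. What we have not found in the literature is the general exchange theorem, formula (7), and the resulting route to (2)–(4).

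The results we quote are (F1)–(F3) below; nothing from [2] is assumed. Nor do we use the recent isomorphism of the free group factors [11, 14], by which the value of $s$ does not affect the isomorphism class.

There are four sections. In §1 we fix notation and prove the exchange theorem; in §2 we compute graph algebras; in §3 we treat finite dimensional $A$ and $B$; in §4 we pass to hyperfinite algebras.

## §1. Notation and basic theorems.

An *algebra* is a von Neumann algebra with separable predual and a specified faithful normal finite trace $\tau$. All embeddings preserve traces. Ambient algebras have $\tau(1)=1$. Subalgebras may have a smaller unit, and they carry the restricted trace. We write $W^*(\cdots)$ for the weakly closed $*$-algebra generated, with no unit adjoined. An isomorphism is *over $N$* if it is the identity on $N$. A diffuse abelian algebra is determined by the trace of its unit and is denoted $L(\mathbf Z)$.

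A *block* of an algebra is a direct summand $K\cong M_n$. Its *size* is $n$, and its *weight* $w_K$ is the trace of a minimal projection of $K$. For a projection $e$, we let $\operatorname{rk}_K(e)$ be the rank of its component in $K$.

The notation $N=P\oplus F$ means that $F$ is finite dimensional, possibly zero, and that $P\cong L(\mathbf F_r)$ for a chosen $r\in(1,\infty)$. The unit of $P$ is always called $z$.

**Definition 1.1.** The *free dimension* of a hyperfinite algebra $A$, and that of $N=P\oplus F$, are
$$\operatorname{fdim}A=1-\sum_Kw_K^2,\qquad \operatorname{fdim}N=1+(r-1)\tau(z)^2-\sum_Kw_K^2,$$
where the sums run over all blocks.

These are the formulas of [2], rearranged. An assertion about $\operatorname{fdim}N$ means that $r$ can be chosen so that it holds. By (1), the term $(r-1)\tau(z)^2$ does not change when $P$ is amplified and its trace is extended.

We use the following results.

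**(F1)** [3, §2]. Let $(X_k)$ be a countable free semicircular family, free from the hyperfinite II$_1$ factor $R$, and let $e_k\in R$ be projections, not all zero. Then $W^*(R,(e_kX_ke_k)_k)\cong L(\mathbf F_r)$ with $r=1+\sum\tau(e_k)^2$. Formula (1) holds, and $L(\mathbf F_2)\cong L(\mathbf Z)*L(\mathbf Z)$.

**(F2)** Let $p,q\le h$ be projections. The four meets of $p$ or $h-p$ with $q$ or $h-q$ span direct summands of $W^*(h,p,q)$. The remaining summand is $M_2\otimes C$ with $C$ abelian. In it $p=e_{11}\otimes1$, and $e_{11}\otimes C$ is generated by $pqp$, which has neither $0$ nor $1$ as an eigenvalue in that corner [6]. If $p$ and $q$ are free in the corner with unit $h$, then
$$\tau(p\wedge q)=\max(\tau(p)+\tau(q)-\tau(h),0),$$
and the distribution of $pqp$ has no atom in $(0,1)$ [17, Example 2.8]. In that case $C$ is therefore diffuse.

**(F3)** Let $(c_k)$ be a $*$-free family of standard circular elements, free from $N$, and let $\mathbb E$ be the expectation onto $N$. For $y\in N$,
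$$\mathbb E(c_kyc_l)=0,\qquad \mathbb E(c_kyc_l^*)=\mathbb E(c_k^*yc_l)=\delta_{kl}\tau(y).$$
The joint distribution with $N$ of any family of elements $ac_kb$ ($a,b\in N$) and their adjoints is determined by their covariances $y\mapsto\mathbb E(xyx')$ [13, 15]. If $e,f\in N$ are projections with $0<\tau(e)\le\tau(f)$, then $ec_k^*fc_ke$ has, in the corner with unit $e$, a free Poisson distribution of rate $\tau(f)/\tau(e)\ge1$. This distribution has no atoms [10, Lectures 12 and 14].

It is convenient to amalgamate over subalgebras with a smaller unit. Let $D\subset N$ have unit $h$, and let $E\supset D$ have the same unit. We write $N*_DE$ for the algebra generated by $N$ and $E$ in which $hNh$ and $E$ are free over $D$. It exists: take the usual free product of $N$ and $E\oplus\mathbf C(1-h)$ over $D\oplus\mathbf C(1-h)$. It is unique because
$$\tau(x_1y_1\cdots x_ny_n)=\tau\big((hx_1h)y_1\cdots(hx_nh)y_n\big)\qquad(x_k\in N,\ y_k\in E).$$
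Inserting $h$ in the same way shows that $h(N*_DE)h=hNh*_DE$. When $D=\mathbf Ch$ we write $N*_hE$.

**Lemma 1.2.** *With this notation, and whether or not the trace of $N$ is normalized:*

(a) *$N*_{N_0}(N_0*_DE)=N*_DE$ whenever $D\subset N_0\subset N$.*

(b) *$(N*_DE)*_EE'=N*_DE'$ whenever $E'\supset E$ has unit $h$.*

(c) *If $hNh=D$, then any algebra generated by $N$ and $E$ is $N*_DE$.*

(d) *If $y\ge h$ is a central projection of $N$, then $N*_DE=(yN*_DE)\oplus(1-y)N$.*

*Proof.* When all units agree, (a) and (b) are both the usual transitivity of freeness. Indeed, $(N_0*_DE)\ominus N_0$ is spanned by reduced words with a letter from $E\ominus D$, and $N\ominus N_0$ is an $N_0$-bimodule inside $N\ominus D$. Alternating products of these are therefore reduced words orthogonal to $N_0$. The general case follows by compressing by $h$. Parts (c) and (d) are immediate from the definition. ∎

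An *edge* in $N$ is a pair $(e,f)$ of projections, called its *ends*. A *loop* is a single projection $(e)$. Given a countable family $\Gamma$ of edges and loops, take a $*$-free circular family $(c_\gamma)_{\gamma\in\Gamma}$ free from $N$. Let $N[\Gamma]$ be generated by $N$ together with
$$ec_\gamma f\ \text{ for each edge }\gamma=(e,f),\qquad e(c_\gamma+c_\gamma^*)e\ \text{ for each loop }\gamma=(e).$$
For a single edge or loop we write $N[e,f]$ or $N[e]$. Clearly $N[\Gamma\sqcup\Gamma']=N[\Gamma][\Gamma']$. Edges with a zero end are discarded.

**Lemma 1.3.**

(i) *Up to isomorphism over $N$, the algebra $N[\Gamma]$ is unchanged if we reverse edges, replace ends or loops by projections equivalent to them in $N$, cut an edge $(\sum_ke_k,f)$ into the edges $(e_k,f)$, or replace an edge $(e,e)$ by two loops $(e)$.*

(ii) *If $e,f\in D\subset N$, then $N[e,f]=N*_DW^*(D,ecf)$. Also $N[e]=N*_eL(\mathbf Z)$ for $e\neq0$.*

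(iii) *If $e\perp f$ and $0<\tau(e)\le\tau(f)$, then the polar part $v$ of $fce$ has $v^*v=e$, and*
$$W^*(e,f,fce)=(M_2\otimes L(\mathbf Z))\oplus\mathbf C(f-vv^*),\qquad e=e_{11}\otimes1,\quad v=e_{21}\otimes1.$$

*Proof.* (i) By (F3), $c^*$ may replace $c$. If $u^*u=e$ and $uu^*=e'$, then $ucf$ has the same covariances as $e'cf$, and $ucu^*$ has the same covariances as $e'ce'$. The family $(e_kcf)_k$ has the same covariances as $(e_kc_kf)_k$. Finally, the real and imaginary parts of $ece$ give two loops.

(ii) Let $D^+=D+\mathbf C1$. By 1.2(a), $N$ and $W^*(D^+,c)$ are free over $D^+$. Compressing by the unit of $D$ gives the first assertion. The same argument with $D=\mathbf Ce$ gives the second, since $e(c+c^*)e$ is semicircular in its corner.

(iii) By (F3), $|fce|$ has support $e$ and generates a diffuse abelian algebra. ∎

The algebra $N*_h\mathbf C^2$ arises by splitting $h$ freely into two projections of prescribed traces. We allow one of these to be zero. The next theorem moves the splitting into a smaller projection, at the cost of one edge.

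**Theorem 1.4** (Exchange). *Let $p\le h$ be projections in $N$, and let $0\le t\le\tau(p)$. Form $N*_h\mathbf C^2$ with a new projection $q\le h$ of trace $t$, and $N'=N*_p\mathbf C^2$ with a new projection $q'\le p$ of trace $t$. Then there is an isomorphism*
$$N*_h\mathbf C^2\cong N'[q',h-p]$$
*over $N$, under which $q\sim q'$. In particular, if $t=\tau(p)$, then $N*_h\mathbf C^2\cong N[p,h-p]$.*

*Proof.* Put $f=h-p$. We may assume $t>0$ and $f\ne0$. Let $D=\mathbf Cp\oplus\mathbf Cf$ and $E=W^*(D,q)$. By 1.2(a), $N*_h\mathbf C^2=N*_DE$.

By (F2), $f\wedge q=0$. Hence the range projection $q''=p-p\wedge(h-q)$ of $pq$ is equivalent to $q$. The meets $p\wedge q\le q''$ and $f\wedge(h-q)\le f$ have traces $\max(t-\tau(f),0)$ and $\max(\tau(f)-t,0)$. Thus
$$E=\mathbf C(p-q'')\oplus(M_2\otimes L(\mathbf Z))\oplus\mathbf C.$$
In the middle summand, $q''$ and $f$ are $e_{11}\otimes1$ and $e_{22}\otimes1$. The last summand has trace $|t-\tau(f)|$ and lies under whichever of $q''$ and $f$ has larger trace.

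Let $D'=\operatorname{span}\{q',p-q',f\}$. By 1.3(iii), $W^*(D',q'cf)$ has exactly the same description, with $q'$ in place of $q''$. Identify it with $E$ so that $q'=q''$ and $D$ is fixed. We have $N'=N*_DD'$ by 1.2(c) and (a). Now 1.3(ii) and 1.2(b) give
$$N'[q',f]=(N*_DD')*_{D'}E=N*_DE.\qquad∎$$

**Definition 1.5.** Let $N=P\oplus F$. An extension $N\subset M$ is *standard of size $\sigma<\infty$* if $M\cong N[\Gamma]$ over $N$, where $\Gamma$ is a countable family of loops $(e_k)$ with $e_k\le z$ and $\sum\tau(e_k)^2=\sigma$.

**Lemma 1.6.** *Let $N=P\oplus F$.*

(i) *If $N\subset M$ is standard of size $\sigma$, then $M=P'\oplus F$ with the same $z$, and $\operatorname{fdim}M=\operatorname{fdim}N+\sigma$.*

(ii) *A finite or infinite chain $N=N_0\subset N_1\subset\cdots$ of standard extensions whose sizes have finite sum $\sigma$ generates a standard extension of $N$ of size $\sigma$.*

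(iii) *If $e,f\le z$, then $N\subset N[e,f]$ is standard of size $2\tau(e)\tau(f)$.*

*Proof.* (i) By 1.3(ii) and 1.2(d), $N[\Gamma]=P[\Gamma]\oplus F$. Present $P$ as in (F1), and replace each loop by an equivalent projection in $R$. Then (F1) gives $P[\Gamma]\cong L(\mathbf F_{r+\sigma/\tau(z)^2})$.

(ii) Each $zN_k$ is a II$_1$ factor containing $P$. By 1.3(i), the loops that produce $N_{k+1}$ from $N_k$ may therefore be chosen in $P$. The union of these families of loops presents the whole extension.

(iii) Write $e$ and $f$ as countable sums of projections whose traces are powers of $1/2$, and cut the edge accordingly. Cut each resulting edge into finitely many edges whose two ends have equal trace. These ends are equivalent in $P$, so each such edge amounts to two loops. The quantity $2\tau(e)\tau(f)$ is additive under cutting. ∎

## §2. Graph algebras.

In this section $N$ is either finite dimensional, in which case we put $z=0$, or of the form $P\oplus F$. For a finite family $\Gamma$ of edges and loops in $N$, put
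$$d(N,\Gamma)=\operatorname{fdim}N+\sum_{(e,f)\in\Gamma}2\tau(e)\tau(f).$$
Define the *excess* of a block $K$ of $N$ by
$$\operatorname{ex}(K)=w_K-\sum_{(e,f)\in\Gamma}\big(\operatorname{rk}_K(e)\tau(f)+\operatorname{rk}_K(f)\tau(e)\big).\tag{5}$$
In both sums, a loop $(e)$ counts as half of an edge $(e,e)$.

**Theorem 2.1.** *Let $N$ be finite dimensional, and let $\Gamma$ be a finite nonempty family of edges whose ends are minimal projections. Regard $\Gamma$ as a graph whose vertices are the blocks containing these ends. Suppose this graph is connected and is not a single edge between two different blocks.*

*Then $N[\Gamma]=P\oplus F$, with free dimension $d(N,\Gamma)$. The blocks of $F$ correspond bijectively to the blocks $K$ of $N$ with $\operatorname{ex}(K)>0$. The block corresponding to $K$ has the same size as $K$, has weight $\operatorname{ex}(K)$, and lies under the unit of $K$.*

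*Proof.* A *move* replaces $(N,\Gamma)$ by a pair $(N',\Gamma')$ with $N\subset N'$ such that:

- $N[\Gamma]\cong N'[\Gamma']$ over $N$;
- $d(N',\Gamma')=d(N,\Gamma)$;
- the blocks of positive excess correspond bijectively, each keeping its size and excess, while its unit can only shrink.

When $\Gamma$ is empty, $d$ is the free dimension and the excess of a block is its weight. So it suffices to reach, by moves, a pair with $z\ne0$ and $\Gamma$ empty. We use four moves.

**(M1)** *Any of the operations in 1.3(i), with finitely many pieces.* These change neither $d$ nor any excess.

**(M2)** *Absorb into $N$ an edge or loop lying under $z$.* This is a move by Lemma 1.6.

**(M3)** *If $z=0$, absorb into $N$ two loops at the same minimal projection $e$.* By 1.3(ii), the block $M_n$ containing $e$ becomes $P=M_n\otimes L(\mathbf F_2)$. That block had negative excess. Its contribution to the free dimension changes from $-\tau(e)^2$ to $\tau(e)^2$, which makes up for the two loops.

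**(M4)** *Let $(e,f)\in\Gamma$, where $f$ is minimal in a block $K$, the projection $e$ lies in another summand $Q$ (either $P$ or a block), and $0<\tau(e)\le\tau(f)$. Adjoin to $N$ the polar part $v$ of $fce$, and replace the edge by the loop $(e)$.*

To check (M4), put $D=\mathbf Ce\oplus\mathbf Cf$, $D'=W^*(D,v)$ and $N'=W^*(N,v)=N*_DD'$. By 1.3(iii) and 1.2(c), $W^*(D,fce)=D'*_eL(\mathbf Z)$. Hence 1.3(ii) and 1.2(a), (b) give
$$N[e,f]=N*_D(D'*_eL(\mathbf Z))=N'*_eL(\mathbf Z)=N'[e].$$

To describe $N'$, choose $u_1,\dots,u_n\in K$ with $u_k^*u_k=f$ and $\sum u_ku_k^*=1_K$. The partial isometries $u_kv$ have initial projection $e$ and orthogonal ranges under $1_K$. Together with $Q$ they generate an amplification $Q'$ of $Q$. The elements $u_k(f-vv^*)u_l^*$ are matrix units for a block $K'$ orthogonal to $Q'$, or are all zero. Since
$$u_ku_l^*=(u_kv)(u_lv)^*+u_k(f-vv^*)u_l^*,$$
the algebra $N'$ is $N$ with $Q\oplus K$ replaced by $Q'\oplus K'$.

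The weight of $K'$ is $\tau(f)-\tau(e)$. So the free dimension rises by $2\tau(e)\tau(f)-\tau(e)^2$, and $d$ is unchanged. If $K'\ne0$, projections of $N$ have the same rank in $K'$ as in $K$. The weight and the sum in (5) then both fall by $\tau(e)$, so $\operatorname{ex}(K')=\operatorname{ex}(K)$. If $K'=0$, then $\operatorname{ex}(K)\le0$. If $Q$ is a block, then $\operatorname{ex}(Q)\le0$ because of the edge, and $\operatorname{ex}(Q')\le0$ because of the loop. Other blocks are unaffected. Thus (M4) is a move.

From now on, $z$ denotes the unit of the current $P$. It can only grow.

**Claim 2.1a.** *If $(e,f)\in\Gamma$ has $ez\ne0$ and $f\ne0$, then finitely many moves delete this edge and leave the rest of $\Gamma$ unchanged. Afterwards $fz\ne0$.*

First suppose $e\le z$. We show by induction on $\sum_K\operatorname{rk}_K(f)$ that the edge can be deleted, and that afterwards
$$f\le z\quad\text{or}\quad\tau(fz)\ge\tau(e).$$
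If the sum is zero, use (M2). Otherwise choose a minimal projection $f_1\le f$ in $F$, and choose $e_1\le e$ of trace $\min(\tau(e),\tau(f_1))$. Cut the edge into
$$(e_1,f_1),\qquad(e-e_1,f_1),\qquad(e,f-f_1).$$
Moves (M4) and (M2) delete the first, after which $\tau(f_1z)=\tau(e_1)$. If $e_1=e$, the second edge is trivial and $\tau(fz)\ge\tau(e)$. If not, then $f_1\le z$ and (M2) deletes the second. The induction hypothesis deletes the third and completes the stated alternative.

In general, let $\delta=\tau(ez)>0$. Cut off the edge $(ez,f)$ and delete it as above. If now $f\le z$, the first case also deletes what remains. Otherwise $\tau(fz)\ge\delta$, and we repeat the step on what remains with the two ends interchanged. Each repetition lowers the sum of the traces of the ends by at least $\delta$, so the process stops. This proves the claim.

It remains to create a factor from which to start. Choose an edge $(e,f)$ of the original graph such that $e$ has the smallest trace among all ends. We shall produce two loops at $e$.

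If $e\sim f$, then (M1) does this. Otherwise (M4) gives one loop. In the new finite dimensional algebra, $e$ is still minimal and $e\precsim f$. By hypothesis there is a second edge $(e',f')$ with $e'$ originally equivalent to $e$ or to $f$. Now $e\precsim e'$, so by (M1) we can cut an edge $(e,f')$ from it. If $e\precsim f'$, cut an edge $(e,e)$ from that one and turn it into loops. If not, then $f'$ is minimal in an untouched block and $\tau(f')\ge\tau(e)$, so (M4) gives the second loop.

Apply (M3), and absorb any remaining loop by (M2). Every end of the one or two original edges used now has nonzero product with $z$. Each leftover piece of these edges has $e$ or $f'$ as an end, so Claim 2.1a deletes it. By connectedness, the other edges can be ordered so that each has an end equivalent to an end of an earlier edge. Claim 2.1a deletes them in that order. ∎

## §3. Finite dimensional algebras.

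We keep the notation of the introduction. Since $\alpha_i/n_i^2$ is at most the weight $\alpha_i/n_i$,
$$\gamma_{ij}=0\quad\text{whenever the weights of }p_iA\text{ and }q_jB\text{ have sum at most }1.\tag{6}$$

**Proposition 3.1.** *Formulas (2)–(4) hold when $3\le\dim A<\infty$ and $B=\mathbf Cq\oplus\mathbf C(1-q)$.*

*Proof.* Let $t=\tau(q)\in(0,1)$. By adding up orthogonal minimal projections of $A$, we find projections $a,g,b\in A$ with
$$1=a+g+b,\qquad g\text{ minimal},\qquad\tau(a)\le t\le\tau(a+g).$$
Let $A'=A*_g\mathbf C^2$, where $g$ is split as $g_1+g_2$ with $\tau(a+g_1)=t$. By 1.2(c), $A'$ is just $A$ with the block $M_n$ containing $g$ replaced by $M_n\otimes(\mathbf Cg_1\oplus\mathbf Cg_2)$.

Theorem 1.4 with $h=1$ and $p=a+g$ gives
$$A*B\cong(A*_{a+g}\mathbf C^2)[q',b],\qquad q\sim q'\le a+g.$$
Apply it again with $h=a+g$ and $p=g$, this time to the projection $a+g-q'$. We get $A*_{a+g}\mathbf C^2\cong A'[g_2,a]$ with $a+g-q'\sim g_2$, and hence $q'\sim a+g_1$. By 1.3(i),
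$$A*B\cong A'[a,g_2]\,[a+g_1,b]\quad\text{over }A,\qquad q\sim a+g_1.\tag{7}$$

*The graph.* Cut $a$ and $b$ into minimal projections of $A'$. Then (7) reads $A*B\cong A'[\Gamma]$, where $\Gamma$ joins each piece of $a$ to each piece of $b$, joins $g_1$ to each piece of $b$, and joins $g_2$ to each piece of $a$.

If $a,b\ne0$, this graph is connected and has at least two edges. If $a=0$, then $g_1\ne0$ and all edges issue from $g_1$. There is only one edge just when $1-g$ is minimal in $A'$. Since $\dim A\ge3$, that forces $A=M_2$, so $1-g\sim g\ge g_1$ and both ends lie in one block. The case $b=0$ is symmetric. Thus Theorem 2.1 applies.

To compute $d$ and the excesses, observe that $\Gamma$ together with the single missing edge $(g_1,g_2)$ is a cutting of the edge $(a+g_1,\,g_2+b)$. The ends of this edge have traces $t$ and $1-t$.

*The free dimension.* Since $\operatorname{fdim}A'=\operatorname{fdim}A+2\tau(g_1)\tau(g_2)$, we have
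$$d(A',\Gamma)=\operatorname{fdim}A+2t(1-t)=\operatorname{fdim}A+\operatorname{fdim}B.$$

*The blocks.* Let $K$ be a block of $A'$ under $p_i$. Put $n=n_i$, $w=\alpha_i/n$ and $\rho=\operatorname{rk}_K(a+g_1)$. The missing edge would contribute exactly $w-w_K$ to the sum in (5). Therefore
$$\operatorname{ex}(K)=w-\rho(1-t)-(n-\rho)t.\tag{8}$$
If $0<\rho<n$, this is at most $w-1<0$.

If $\rho=0$, the excess is $w-nt$. Suppose $w-nt>0$. Then $w>t\ge\tau(a)$, so $p_ia=0$. There is then exactly one block under $p_i$ with $\rho=0$. It is $p_iA$ if $g\not\le p_i$. Otherwise it is the block of $g_2$, which is nonzero because $\tau(g_1)\le t<w$.

The corresponding block of $A*B$ has size $n$, and its unit has trace
$$n(w-nt)=n^2\Big(\frac{\alpha_i}{n^2}+(1-t)-1\Big).$$
This unit is central, lies under $p_i$, and is orthogonal to $a+g_1\sim q$. So it lies under $p_i\wedge(1-q)$, as (3) requires. Interchanging $(a,g_1,q)$ with $(b,g_2,1-q)$ treats $\rho=n$ and gives the blocks under $p_i\wedge q$. ∎

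**Remark 3.2.** For $A=M_n$ and $t<1/n$, the algebra $A'$ has two blocks, of weights $t$ and $1/n-t$. They are joined by $n-1$ edges, and $n-1$ further edges join the first block to itself. The second has excess $1/n-nt$. This accounts for the threshold $t=n^{-2}$ in [2, Proposition 3.2].

**Lemma 3.3.** *Let $N=P\oplus F$, and let $N\supset D\subset E$ be unital inclusions with $E$ finite dimensional. Suppose a projection $y\in D$ is central in $E$ and satisfies $y\le z$ and $(1-y)D=(1-y)E$. Then $N\subset N*_DE$ is standard of size $\operatorname{fdim}E-\operatorname{fdim}D$.*

*Proof.* Suppose $D\ne E$. By 1.2(b), Lemma 1.6 and induction on $\dim E-\dim D$, it suffices to prove the assertion for some $D'$ with $D\subsetneq D'\subset E$ in place of $E$.

*Case 1: some minimal projection $e$ of $D$ is not minimal in $E$.* Then $e\le y$. Choose a projection $q\in E$ with $0<q<e$, and let $D'=W^*(D,q)$. One block of $D$ splits in two, and the free dimension rises by $2\tau(q)\tau(e-q)$. By 1.2(c) and (a), $N*_DD'=N*_e\mathbf C^2$.

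Choose $p\le e$ in $P$ with $\tau(p)=\tau(q)$. Theorem 1.4 gives $N*_e\mathbf C^2\cong N[p,e-p]$ over $N$. This is standard of the required size by 1.6(iii).

*Case 2: every minimal projection of $D$ is minimal in $E$.* Since $D\ne E$, there are minimal projections $e,f$ in different blocks of $D$ and an element $u\in E$ with $u^*u=e$ and $uu^*=f$. Necessarily $e,f\le y$. Let $D'=W^*(D,u)$. Two blocks merge, and the free dimension rises by $\tau(e)^2$. With $C=\mathbf Ce\oplus\mathbf Cf$, Lemma 1.2(c) and (a) give $N*_DD'=N*_CW^*(u)$.

Choose $v\in P$ with $v^*v=e$ and $vv^*=f$, and put $V=W^*(v)\cong M_2$. Then
$$V*_CW^*(u)\cong M_2\otimes L(\mathbf Z),\qquad v\mapsto e_{21}\otimes1,\quad u\mapsto e_{21}\otimes U,$$
where $U$ is a generating Haar unitary. Indeed, in this model a nonzero alternating word in $\{v,v^*\}$ and $\{u,u^*\}$ cannot contain both $u$ and $u^*$. If it has length at least two, it therefore carries a nonzero power of $U$ and has zero expectation onto $C$.

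By 1.2(c), this algebra is $V*_eL(\mathbf Z)$. Using 1.2(a) twice, we obtain
$$N*_CW^*(u)=N*_V(V*_eL(\mathbf Z))=N[e],$$
which is standard of size $\tau(e)^2$. ∎

**Theorem 3.4.** *Formulas (2)–(4) hold for all finite dimensional $A$ and $B$ with $\dim A,\dim B\ge2$ and $\dim A+\dim B\ge5$.*

*Proof.* By Proposition 3.1 we may assume that both dimensions are at least $3$. Among the minimal projections of $A$ and $B$, choose one, $q$, of largest trace $t$. By symmetry assume $q\in B$. Put $B_0=\mathbf Cq\oplus\mathbf C(1-q)$. Proposition 3.1 gives $A*B_0=P\oplus F$, and by 1.2(b),
$$A*B=(A*B_0)*_{B_0}B.$$

Every block of $A$ has weight at most $t$. Every block of $B$ or $B_0$ other than $\mathbf Cq$ contains a nonzero projection orthogonal to $q$, so it has weight at most $1-t$. By (6), only a block $\mathbf Cq$ can give a nonzero $\gamma_{ij}$, for either of the pairs $(A,B_0)$ and $(A,B)$. In particular $1-q\le z$.

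If $q$ is central in $B$, then $F$ is exactly the finite dimensional algebra prescribed by (2) and (3) for $A*B$. In this case put $y=1-q$. If $q$ is not central, then $t\le1/2$. By (6), both $F$ and the prescribed algebra are then zero, and we put $y=1$.

In either case Lemma 3.3 shows that $A*B_0\subset A*B$ is standard of size $\operatorname{fdim}B-\operatorname{fdim}B_0$. Lemma 1.6(i) completes the proof. ∎

## §4. Hyperfinite algebras.

**Lemma 4.1.** *Let $A$ be hyperfinite and let $\varepsilon>0$. There are unital finite dimensional subalgebras $A_1\subset A_2\subset\cdots$ generating $A$, and a projection $y\in A_1$ central in $A$, such that:*

(i) *$(1-y)A_1=(1-y)A$;*

(ii) *all blocks of $yA_1$ and of $yA$ have weight at most $\varepsilon$;*

(iii) *$\dim A_1\ge\min(3,\dim A)$, and $\operatorname{fdim}A_k\to\operatorname{fdim}A$.*

*Proof.* Write $A=C\oplus\bigoplus_{i\ge1}p_iA$, where $C$ is diffuse or zero and the list of blocks $p_iA$ may be finite or empty. As a summand of $A$, the algebra $C$ is generated by an increasing sequence of finite dimensional subalgebras $C_k$ containing $1_C$.

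If $C\ne0$, the largest weight of $C_k$ tends to zero. To see this, take a self-adjoint $x\in C$ whose distribution in $C$ has no atoms. Its expectations $x_k$ onto $C_k$ are uniformly bounded and converge to $x$ in $L^2$. Their distributions therefore converge weakly to that of $x$, and so the mass of their largest atom tends to zero. But a block of $C_k$ of weight $w$ gives the distribution of $x_k$ an atom of mass at least $w$.

Now put
$$A_k=C_k\oplus\bigoplus_{i\le k}p_iA\oplus\mathbf C\sum_{i>k}p_i,\qquad y_k=1-\sum_{i\le k}p_i.$$
The largest weight $\varepsilon_k$ of $y_kA_k$, taken to be $0$ if $y_k=0$, tends to zero. It bounds the weights of $y_kA$. It also bounds the sum of the squares of the weights of $y_kA_k$, so $\operatorname{fdim}A_k\to\operatorname{fdim}A$. Start the sequence at a sufficiently large $k$ and take $y=y_k$. ∎

**Theorem 4.2** (Dykema). *Let $A$ and $B$ be hyperfinite von Neumann algebras with faithful normal tracial states, with $\dim A,\dim B\ge2$ and $\dim A+\dim B\ge5$. In the notation of the introduction,*
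$$A*B\cong L(\mathbf F_s)\oplus\bigoplus_{\gamma_{ij}>0}M_{\max(n_i,m_j)},$$
*where the unit of the $(i,j)$ summand lies under $p_i\wedge q_j$ and has trace $\gamma_{ij}$, and where $s\in(1,\infty)$ is given by (4). Only finitely many $\gamma_{ij}$ are positive, and for each of these $n_i=1$ or $m_j=1$.*

*Proof.* Since neither algebra is $\mathbf C$, there is $\varepsilon\in(0,1/2]$ such that all weights of $A$ and $B$ are at most $1-\varepsilon$. Take $(A_k),y_A$ and $(B_k),y_B$ from Lemma 4.1. The weights of $A_1$ and $B_1$ are also at most $1-\varepsilon$.

By (6), blocks under $y_A$ or $y_B$ give no nonzero $\gamma_{ij}$, either for $(A,B)$ or for $(A_1,B_1)$. All other blocks are common to the two pairs. Theorem 3.4 therefore gives
$$A_1*B_1=P\oplus F,\qquad y_A,y_B\le z,$$
where $F$ is exactly the sum of matrix algebras in the statement. In particular, that sum is finite.

By 1.2(b) and Lemma 3.3, every step of the chain
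$$A_1*B_1\subset A_2*B_1\subset A_2*B_2\subset A_3*B_2\subset\cdots$$
is standard. The chain generates $A*B$, and the sizes of its steps add up to
$$(\operatorname{fdim}A-\operatorname{fdim}A_1)+(\operatorname{fdim}B-\operatorname{fdim}B_1).$$
By Lemma 1.6, $A*B=P'\oplus F$, with free dimension $\operatorname{fdim}A+\operatorname{fdim}B$.

Finally, if $\gamma_{ij}>0$, then one of $\alpha_i/n_i^2$ and $\beta_j/m_j^2$ exceeds $1/2$. This forces $n_i=1$ or $m_j=1$. ∎
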